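# When is Aut(G) Polish, and what can Out(G) be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheysens proved that the automorphism group of a locally Roelcke precompact Polish group is Polish. We replace his hypothesis by a necessary and sufficient condition valid for all Polish groups. We then show that the outer automorphism groups of Roelcke precompact Polish groups are exactly the Polish groups, and that those of oligomorphic groups are exactly the totally disconnected locally compact Polish groups. As a consequence, topological isomorphism of oligomorphic groups is Borel bireducible with the universal countable Borel equivalence relation.

## 1. Introduction

Isomorphisms of topological groups are always topological. We say that **Aut(G) is Polish** if it has a Polish group topology for which the action Aut(G) × G → G is continuous.

A subset C of G is *Roelcke precompact* if for each identity neighbourhood V there is a finite F with C ⊆ VFV. The group G is *locally Roelcke precompact* if some identity neighbourhood is such a set. An *oligomorphic group* is a closed subgroup of Sym(ℕ) with finitely many orbits on each ℕⁿ.

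### Previous results

* Gheysens [G] proved that Aut(G) is Polish when G is Polish and locally Roelcke precompact. This extends the classical locally compact case. He also asked about the structure of Aut(G) for Roelcke precompact G, and about the closure of Inn(G).
* Nies and Schlicht [NS] proved that Aut(G) is Polish, in a unique way, when the Polish group G has a countable Aut(G)-invariant basis of open subgroups. Question 6.1 of [LB] asks for which Polish groups G the group Aut(G) is Polish.
* Nies and Paolini [NP] proved that Inn(G) is closed when G is Roelcke precompact and non-Archimedean. For oligomorphic G they proved that Out(G) = Aut(G)/Inn(G) is totally disconnected and locally compact (t.d.l.c.), and they asked whether it is always profinite. Nies [OP, Problem 2.1] asks whether Out(Aut(M)) is finite whenever M is ω-categorical in a finite signature.
* Paolini and Rabideau [PR] realised every non-Archimedean Polish group as the outer automorphism group of a countable discrete group.
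* Kechris, Nies and Tent [KNT] asked for the complexity of isomorphism of oligomorphic groups. Nies, Schlicht and Tent [NST] showed that it is Borel reducible to the universal countable Borel equivalence relation E_∞. Whether it is smooth is left open in [NST, NP, NS].

### New results

A *length function* on G is a bounded continuous map ℓ: G → [0,∞) with ℓ(1) = 0, ℓ(g⁻¹) = ℓ(g) and ℓ(gh) ≤ ℓ(g) + ℓ(h). It is *compatible* if the sets {ℓ < ε} form a basis at the identity. A bounded function f on G has *separable orbit* if {f∘φ : φ ∈ Aut(G)} is separable in the supremum norm.

**Theorem A.** *For a Polish group G the following are equivalent.*

1. *Aut(G) is Polish.*
2. *Some compatible length function has separable orbit.*
3. *The space G has a metrisable compactification to which every automorphism extends continuously.*
4. *For every identity neighbourhood U there is a bounded continuous function f with separable orbit such that f(1) = 1 and f = 0 outside U.*

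*The topology in (1) is unique.*

**Corollary A′.** *Let G be Polish. Suppose that every identity neighbourhood contains a closed subgroup N that has countably many images under Aut(G) and for which N_G(N)/N is locally Roelcke precompact. Then Aut(G) is Polish.*

The case N = 1 is Gheysens's theorem, and by uniqueness the topology is his "lower topology". Taking N open recovers the Polish topology of Nies and Schlicht. The corollary also covers groups such as PSL₂(ℝ)^ℕ, which is neither non-Archimedean nor locally bounded.

**Theorem B.** *Suppose that G and Aut(G) are Polish. The conjugation map Ad: G → Aut(G) is continuous, and it is proper on every closed Roelcke precompact subset. In particular, for every Roelcke precompact Polish group G, the subgroup Inn(G) is closed and Out(G) is Polish.*

Nothing more can be said about Out(G) in this generality.

**Theorem C.** *For every Polish group H there is a Roelcke precompact Polish group G with Aut(G) ≅ G ⋊ H and Out(G) ≅ H.*

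**Theorem D.**

* **(a)** *Every t.d.l.c. Polish group is isomorphic to Out(G) for some oligomorphic group G.*
* **(b)** *There is an ω-categorical bipartite graph P, with its two parts named, such that Out(Aut(P)) is infinite dihedral.*
* **(c)** *Isomorphism of oligomorphic groups is Borel bireducible with E_∞. In particular, it is not smooth.*

Part (a) is the converse of the Nies–Paolini theorem and answers their question negatively. Part (b) answers Nies's problem negatively, and (c) answers the question of Kechris, Nies and Tent.

### Conventions

We use the following standard facts (see [K, Ga]).

* A Polish group has a compatible length function and is complete in its two-sided uniformity.
* Borel homomorphisms between Polish groups are continuous, and continuous surjective homomorphisms are open.
* Continuous injections between Polish spaces are Borel embeddings.
* The isometry group Iso(X) of a complete separable metric space is Polish under pointwise convergence.

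The *Roelcke uniformity* has basic entourages {(g,h) : h ∈ VgV}. It is metrisable for Polish groups. Length functions are uniformly continuous for it, because

$$|\ell(ugv)-\ell(g)|\le \ell(u)+\ell(v). \tag{1}$$

We write G_x for a point stabiliser and G_(A) for the pointwise stabiliser of a set A.

## 2. Proofs of Theorems A and B

Fix a countable dense subgroup D of G.

### Proof of Theorem A

**Uniqueness.** For any topology as in (1), the map φ ↦ φ|_D is a continuous injection into G^D. Hence any two such topologies have the same Borel sets, and so they coincide.

**(1) ⇒ (2).** Let L be a compatible length function on the Polish group G ⋊ Aut(G), and let ℓ = L|_G. Since ℓ(φ(g)) = L(φgφ⁻¹), inequality (1) gives ‖ℓ∘φ − ℓ∘ψ‖ ≤ 2L(φψ⁻¹). The orbit of ℓ is therefore a continuous image of a separable space.

**(2) ⇒ (3).** Consider the functions x ↦ ℓ(φ(gx)) for φ ∈ Aut(G) and g ∈ G. This family is invariant under automorphisms and separates points from closed sets. It is also separable. Indeed, if the functions ℓ∘φ_n are dense in the orbit of ℓ, then by inequality (1) the functions ℓ(φ_n(d·)) with d ∈ D are dense in the family. The spectrum of the unital C*-algebra generated by the family is the required compactification.

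**(3) ⇒ (4).** Let K be the compactification. Then C(K) restricts to a separable Aut(G)-invariant space of functions on G, and Urysohn's lemma supplies f.

**(4) ⇒ (1).** Choose a basis (U_k) at the identity and corresponding functions f_k. Let Y be the norm closure of the union of their orbits. It is a complete separable metric space of continuous functions, and T_φ(u) = u∘φ⁻¹ defines a homomorphism T: Aut(G) → Iso(Y).

*Claim. If T_{φ_n} converges in Iso(Y), then the sequences (φ_n) and (φ_n⁻¹) are equicontinuous at the identity.*

The inverses of the T_{φ_n} also converge, so f_k∘φ_n converges uniformly to a continuous function u with u(1) = 1. For all large n, the function f_k∘φ_n is positive on V = {u > 1/2}, and so φ_n(V) ⊆ U_k. Shrinking V takes care of the finitely many remaining n. The same argument applies to (φ_n⁻¹). This proves the claim.

Give Aut(G) the topology induced by the injection

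$$j(\varphi)=(T_\varphi,\ \varphi|_D,\ \varphi^{-1}|_D)\in \mathrm{Iso}(Y)\times G^D\times G^D .$$

Suppose that j(φ_n) converges in this product. The pointwise limit of φ_n|_D is a homomorphism D → G, and it is continuous by the claim. By two-sided completeness it extends to a continuous endomorphism φ of G. Moreover,

$$g_n\to g\quad\Longrightarrow\quad \varphi_n(g_n)\to\varphi(g). \tag{2}$$

To see this, write φ_n(g_n) = φ_n(d)φ_n(d⁻¹g_n) with d ∈ D close to g, and use equicontinuity.

In the same way φ_n⁻¹ converges, in the sense of (2), to a continuous endomorphism ψ. Taking g_n = φ_n⁻¹(g) in (2) gives φψ = id, and symmetrically ψφ = id. So φ ∈ Aut(G). For u ∈ Y the functions T_{φ_n}(u) converge pointwise to T_φ(u). Hence lim j(φ_n) = j(φ).

Thus j has closed image, and the topology is Polish. The action on G is continuous by (2). Inversion is continuous by the definition of j. Multiplication is continuous because T is a homomorphism and the action is continuous. ∎

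### Proof of Corollary A′

For a Polish group Q, let 𝓔(Q) be the space of bounded Roelcke uniformly continuous functions that vanish outside some Roelcke precompact set.

This space is separable. Indeed, each f ∈ 𝓔(Q) extends to a compactly supported continuous function on the Roelcke completion of Q, which is separable and metrisable. Let O be the open set of points of the completion that have a compact neighbourhood. Each set {|f| ≥ ε} is a compact subset of O. So 𝓔(Q) embeds isometrically in the separable space C₀(O).

Given U, choose an open V ∋ 1 with V² ⊆ U, and choose N ⊆ V as in the hypothesis. The normaliser N_G(N) is closed and has countable index, so it is open. Let 𝓔_N consist of the functions obtained by lifting an element of 𝓔(N_G(N)/N) to N_G(N) and extending it by zero. The orbit of any member of 𝓔_N lies in the union of the countably many separable spaces 𝓔_{φ(N)}.

Let ℓ be a compatible length function on N_G(N)/N. For small ε, the function max(0, 1 − ℓ/ε) gives a member of 𝓔_N that equals 1 at the identity and vanishes outside VN ⊆ U. So condition (4) of Theorem A holds. ∎

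**Examples.**

(i) Let G = ∏ S_i be a countable product of non-abelian, topologically simple, locally Roelcke precompact Polish groups. Taking commutators shows that every nontrivial closed normal subgroup contains a factor. Hence automorphisms permute the factors, and Corollary A′ applies with N = ∏_{i≥n} S_i.

(ii) Gheysens observed that his topology on Aut(ℓ²) is not separable. Theorem A shows that no other topology makes it Polish. Let f be continuous, with f(0) = 1 and f = 0 outside the open unit ball. Choose r > 0 with f > 1/2 on the closed r-ball. For S ⊆ ℕ, let φ_S multiply the coordinates in S by 1/r. Evaluating at the vectors re_n shows that the functions f∘φ_S are pairwise at distance at least 1/2. So condition (4) fails.

### Proof of Theorem B

The map g ↦ Ad(g)|_D is continuous. So Ad is Borel, and hence continuous.

Let (g_n) lie in a closed Roelcke precompact set, and suppose that Ad(g_n) converges. We must find a convergent subsequence. We may assume that (g_n) is Roelcke Cauchy.

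The automorphisms Ad(g_n)^{±1} lie in a compact subset of Aut(G). So for each identity neighbourhood U there is an identity neighbourhood V ⊆ U with g_nVg_n⁻¹ ∪ g_n⁻¹Vg_n ⊆ U for all n. For large m and n,

$$g_m\in Vg_nV\subseteq U^2g_n\cap g_nU^2 .$$

Thus (g_n) is Cauchy in the two-sided uniformity, and it converges.

If G is Roelcke precompact, then Aut(G) is Polish by Corollary A′, and the proper map Ad has closed image. ∎

## 3. A reconstruction lemma

Let X be a complete separable metric space. Call a closed subgroup G ≤ Iso(X) *flexible* if the following hold for every x ∈ X.

* **(F1)** G_x fixes no point other than x.
* **(F2)** For each g ∈ G_x and each finite A ∋ x, there is k ∈ G_x with g ∈ kG_(A)k⁻¹·G_(A).

By (F1), the only permutation of X commuting with G is the identity.

**Lemma 3.1.** *Let G ≤ Iso(X) and G′ ≤ Iso(X′) be flexible, and let φ: G → G′ be an isomorphism. Suppose that each φ(G_x) has a precompact orbit in X′, and that each φ⁻¹(G′_y) has a precompact orbit in X. Then there is a bijection σ: X → X′ with σ(gx) = φ(g)σ(x) for all g and x.*

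*Proof.* Let K be the closure of a precompact orbit of φ(G_x). Then

$$\lambda(g)=\max_{y\in K}d(\varphi(g)y,y)$$

is a conjugation-invariant length function on G_x. Given ε > 0, continuity gives a finite A ∋ x with λ < ε on G_(A). By (F2), λ < 2ε on all of G_x. Hence λ = 0, and φ(G_x) ≤ G′_y for some y.

Symmetrically, φ⁻¹(G′_y) ≤ G_z for some z. Then G_x ≤ G_z, so z = x by (F1), and φ(G_x) = G′_y. Put σ(x) = y. By (F1) and symmetry, σ is a well-defined bijection. It is equivariant because G_{gx} = gG_xg⁻¹. ∎

## 4. Proof of Theorem C

Gao and Kechris [GK] proved that every Polish group is isomorphic to the full isometry group of a complete separable metric space. So let H = Iso(B) for such a space B ≠ ∅. Replacing d_B by d_B/(3 + 3d_B), we may assume that diam B ≤ 1/3.

### 4.1. A Urysohn sphere over B

A *B-space* is a set Y with a pseudometric d ≤ 1 and a 1-Lipschitz map π: Y → B. An *embedding* is a map preserving d and π. If two B-spaces agree on their nonempty intersection Z, their *amalgam* is their union, with

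$$d(y_1,y_2)=\min\Big(1,\ \inf_{z\in Z}\big(d(y_1,z)+d(z,y_2)\big)\Big).$$

It is again a B-space.

Doucha [D] constructed Urysohn spaces with a generic Lipschitz map to a fixed Polish metric space. We need a bounded equivariant version, which we build by Katětov's method [Kat].

**Lemma 4.1.** *There is a complete separable metric B-space X, with a continuous isometric action of H satisfying π(hx) = hπ(x), such that:*

**(E)** *whenever A ⊆ A′ are finite B-spaces, every embedding A → X extends to A′.*

*Proof.* A one-point extension of a metric B-space Y is described by a pair (ξ,b), where b ∈ B and ξ: Y → [0,1] satisfy

$$|\xi(x)-\xi(y)|\le d(x,y)\le \xi(x)+\xi(y),\qquad \xi(y)\ge d_B(b,\pi y).$$

Let Y⁺ be the set of pairs obtained by amalgamating Y with a one-point extension of a nonempty finite set A ⊆ Y. Give Y⁺ the metric max(‖ξ − ξ′‖, d_B(b,b′)) and the map π(ξ,b) = b.

Then Y⁺ is a B-space, and it is separable if Y is. It contains Y via y ↦ (d(y,·), πy), and the distance from (ξ,b) to y is ξ(y). An action of H as in the statement extends to Y⁺ by h(ξ,b) = (ξ∘h⁻¹, hb). The extension is continuous because ‖ξ∘h⁻¹ − ξ‖ ≤ max_{a∈A} d(ha,a).

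Put Y₀ = B with π = id, and put Y_{n+1} = Y_n⁺. Let X be the completion of ⋃Y_n. Both π and the action extend to X.

It suffices to realise in X each one-point extension (ξ,b) of a nonempty finite set A ⊆ X. Extend ξ to X by amalgamation, restrict it to a finite subset of some Y_n close to A, and realise this restriction in Y_{n+1}. This gives points y with πy = b and arbitrarily small error

$$\eta(y)=\max_{a\in A}|d(y,a)-\xi(a)|.$$

For such a point y we have |ξ(a) − η(y)| ≤ d(a,y) ≤ ξ(a) + η(y) for all a ∈ A. So assigning the value η(y) to y extends (ξ|_A, b) to A ∪ {y}. Realising this extension approximately gives a point y′ over b with arbitrarily small error and with d(y,y′) arbitrarily close to η(y). Iterating with summable errors gives a Cauchy sequence, whose limit realises (ξ,b). ∎

Define

$$G=\{g\in \mathrm{Iso}(X):\ \pi g=\pi\}.$$

By (E) and back-and-forth along a countable dense set, every embedding of a finite subset of X into X extends to an element of G. We call this *homogeneity*. In particular, the G-orbits are the fibres X_b = π⁻¹(b).

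The group G is flexible. For (F1), let z ≠ x. By (E) there is z′ with πz′ = πz and d(z′,x) = d(z′,z) = d(x,z). Homogeneity moves z to z′ while fixing x.

For (F2), amalgamate A ∪ gA with a copy of A over x, and embed the result in X over A ∪ gA. The copy is kA for some k ∈ G_x. The map that equals g on A and the identity on kA is an embedding. Extend it to g′ ∈ G. Then g′ ∈ kG_(A)k⁻¹ and g ∈ g′G_(A).

### 4.2. Length functions on G

This subsection adapts Uspenskij's analysis [U] of the Roelcke compactification of the isometry group of the Urysohn sphere, including his use of a greatest idempotent.

Let Θ be the set of functions p: X × X → [0,1] that make the disjoint union of two copies of X into a B-space, where p(x,y) is the distance from x in the first copy to y in the second. These functions are 1-Lipschitz in each variable, so Θ is compact and metrisable under pointwise convergence. Put

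$$p_g(x,y)=d(x,gy),\qquad p^*(x,y)=p(y,x),$$

$$(p\cdot q)(x,z)=\min\Big(1,\ \inf_y\big(p(x,y)+q(y,z)\big)\Big).$$

Call (p₁₂, p₂₃, p₁₃) *consistent* if these functions make the union of three copies of X into a B-space. By amalgamation, (p, q, p·q) is consistent for all p, q ∈ Θ.

**Lemma 4.2.** *The group G is Roelcke precompact. For every length function ℓ on G there is a continuous function Λ: Θ → [0,∞) such that Λ(p_g) = ℓ(g), Λ(p\*) = Λ(p), and Λ(p₁₃) ≤ Λ(p₁₂) + Λ(p₂₃) for every consistent triple.*

*Proof.* Let A ⊆ X be finite and nonempty, and let V = {u ∈ G : d(ua,a) ≤ ε for all a ∈ A}. We claim that

$$|p_g-p_h|\le\varepsilon\text{ on }A\times A\quad\Longrightarrow\quad h\in VgV. \tag{3}$$

Let (a_i) list A followed by gA, and let (a′_i) list A followed by hA in the same order. Then πa_i = πa′_i, and corresponding distances differ by at most ε. So the cross-distances

$$\min\Big(1,\ \min_k\big(d(a_i,a_k)+\varepsilon+d(a'_k,a'_j)\big)\Big)$$

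make the disjoint union of the two lists into a B-space. By (E) and homogeneity there is u ∈ G with d(ua_i, a′_i) ≤ ε for all i. Thus u ∈ V and h⁻¹ug ∈ V, which proves (3).

Since Θ is compact, (3) shows that G is Roelcke precompact. By (3) and inequality (1), ℓ(g) is a uniformly continuous function of p_g. It therefore extends continuously to the closure of {p_g : g ∈ G}.

Now take a consistent triple and a finite set A. Embed the three copies of A in X, the first by the identity. By homogeneity the other two embeddings are restrictions of elements g and gh of G. Then (p_g, p_h, p_{gh}) agrees with the triple on A × A. Hence the p_g are dense in Θ, and the required inequality follows by continuity. Symmetry follows from p_{g⁻¹} = (p_g)\*. ∎

**Lemma 4.3.** *If ℓ is a length function on G that is not identically zero, then the subgroup L = {ℓ = 0} has a precompact orbit in X.*

*Proof.* The set S = {p ∈ Θ : Λ(p) = 0} is compact, contains d = p₁, and is closed under the product and the involution. Let S₊ = {p ∈ S : p ≥ d}.

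For p, q ∈ S₊ we have p·q ≥ p·d = p, and likewise p·q ≥ q. So S₊ is compact and upward directed, and therefore has a greatest element e. Since e·e ∈ S₊ and e·e ≥ e, we have e·e = e.

If e were the constant 1, then (e, e, p_g) would be consistent for every g, forcing ℓ = 0. So there are y₀, z₀ with e(y₀,z₀) < 1.

Suppose that e(y_k,z_k) < 2^{−k}. By idempotence there is w with e(y_k,w) + e(w,z_k) < 2^{−k}. Let (y_{k+1},z_{k+1}) be one of the pairs (y_k,w), (w,z_k) on which e < 2^{−k−1}. Since e ≥ d, the sequences (y_k) and (z_k) converge to a common point x, and e(x,x) = 0.

For any p ∈ S, the triangle inequality gives p·p\* ∈ S₊. Hence (p·p\*)(x,x) ≤ e(x,x) = 0, that is,

$$\inf_y p(x,y)=0\qquad\text{for all }p\in S .$$

Let (g_n) be a sequence in L. Passing to a subsequence, assume that p_{g_n} → p ∈ S. Given ε > 0, choose y with p(x,y) < ε. Then d(g_n⁻¹x, y) = p_{g_n}(x,y) < ε for large n. So (g_n⁻¹x) is Cauchy, and Lx is precompact. ∎

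### 4.3. The automorphisms of G

Let φ ∈ Aut(G). The group φ(G_x) is the zero set of the nonzero length function g ↦ d(φ⁻¹(g)x, x), and the same holds with φ⁻¹ in place of φ. By Lemmas 4.3 and 3.1, φ is conjugation by a permutation σ of X.

This σ permutes the G-orbits on each Xⁿ. In particular, σ(X_b) = X_{h(b)} for some permutation h of B. We show that σ and h are isometries.

*Step 1: σ is isometric on each fibre.* Fix b. By (E) and homogeneity there is a bijection θ of [0,1] with d(σx,σy) = θ(d(x,y)) for x, y ∈ X_b. Moreover, a triple (r,s,t) satisfies the triangle inequalities if and only if (θr,θs,θt) does.

Taking s = r shows that θ maps [0, min(1,2r)] onto [0, min(1,2θr)]. So θ maps initial intervals onto initial intervals, and is therefore an increasing homeomorphism. Considering the largest admissible t now gives

$$\theta(\min(1,r+s))=\min(1,\theta r+\theta s).$$

Thus θ(r+s) = θr + θs whenever r + s < 1. Hence θ is linear, and θ = id.

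*Step 2: σ and h are isometries.* Fix b ≠ c, and put ρ = d_B(b,c) and ρ′ = d_B(hb,hc). There is a bijection θ: [ρ,1] → [ρ′,1] with d(σx,σy) = θ(d(x,y)) for x ∈ X_b and y ∈ X_c.

Fix x ∈ X_b, and let Σ_r = {y ∈ X_c : d(x,y) = r} for r ∈ [ρ,1]. By (E),

$$\operatorname{dist}(\Sigma_r,\Sigma_s)=|r-s|,\qquad \operatorname{diam}\Sigma_r=\min(1,2r).$$

The same formulas hold for the spheres about σx in X_{h(c)}. By Step 1, θ is therefore an isometry of intervals. So ρ′ = ρ, and θ is either the identity or the reflection. The reflection is impossible, because diam Σ_ρ = 2ρ < 1 while spheres of radius 1 have diameter 1. This completes Step 2.

We conclude that h ∈ H and, letting H act on X as in Lemma 4.1, that σh⁻¹ ∈ G.

The group H normalises G. So the Polish group G ⋊ H acts continuously on G, with (g,h) acting as conjugation by gh. We have just shown that the resulting map G ⋊ H → Aut(G) is onto. It is injective by (F1). By uniqueness in Theorem A it is a topological isomorphism. It carries G onto Inn(G), so Out(G) ≅ H. ∎

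## 5. Proof of Theorem D

We use Hrushovski's ω-categorical amalgamation construction [H, E]. The additional ingredient is a homomorphism to a prescribed locally finite graph. All graphs are simple, and subsets carry the induced graph structure.

**Theorem 5.1.** *To each connected locally finite graph Γ with at least two vertices one can associate an oligomorphic group G_Γ such that Out(G_Γ) ≅ Aut(Γ), and such that G_Γ ≅ G_Γ′ if and only if Γ ≅ Γ′.*

### 5.1. The generic graph over Γ

A *Γ-graph* is a graph with a graph homomorphism π to Γ. Embeddings of Γ-graphs must preserve π. For a finite graph A with e(A) edges, put

$$\delta(A)=3|A|-2e(A).$$

This function is submodular: δ(A∪B) + δ(A∩B) ≤ δ(A) + δ(B). A forest with n vertices and c components has δ = n + 2c.

For finite A ⊆ B, write A ≤ B, and say that A is *closed* in B, if δ(A′) > δ(A) for all finite A′ with A ⊊ A′ ⊆ B. By submodularity, A ≤ B and C ⊆ B imply A∩C ≤ C. It follows that ≤ is transitive and that intersections of closed sets are closed.

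Let 𝒞 be the class of finite Γ-graphs that have no cycle of length less than 8 and in which every nonempty subset A satisfies

$$|A|\le 2^{\delta(A)-3}. \tag{4}$$

This class contains all finite Γ-graphs that are forests. The empty set and all singletons are closed in every member of 𝒞.

The *free amalgam* of B₁ and B₂ over A is their union, with intersection A and no additional edges.

**Lemma 5.2.** *If A ≤ B₁ ∈ 𝒞 and A ≤ B₂ ∈ 𝒞, then the free amalgam belongs to 𝒞, and B₁ and B₂ are closed in it.*

*Proof.* For a subset D of the amalgam, write D_i = D ∩ B_i. Then

$$\delta(D)=\delta(D_1)+\delta(D_2)-\delta(D\cap A).$$

This shows that each B_i is closed. If D lies in neither B_i, it also gives δ(D) ≥ δ(D_i) + 1 for both i, because D∩A is a proper closed subset of each D_i. Hence |D| ≤ 2·2^{δ(D)−4}, which is (4).

A cycle lying in neither B_i has, for each i, a maximal arc in B_i ∖ A. If this arc has m vertices, it is incident with m + 1 edges of the cycle, and the two neighbouring vertices of the cycle lie in A. Closedness of A gives 3m − 2(m+1) > 0, so m ≥ 3. The cycle therefore has at least 4 + 4 edges. ∎

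The class 𝒞 has countably many isomorphism types. The usual Fraïssé construction therefore gives a countable Γ-graph M that is the union of a ≤-chain in 𝒞 and satisfies:

**(E′)** if A ≤ M and A ≤ B ∈ 𝒞, then B embeds over A onto a closed subset of M.

By back-and-forth, these properties determine M up to isomorphism, and every isomorphism between finite closed subsets extends to an element of

$$G=G_\Gamma=\{\text{graph automorphisms } g\text{ of }M:\ \pi g=\pi\}.$$

In particular, the G-orbits are the fibres M_v = π⁻¹(v). From now on, "closed" means finite and closed in M.

**Free copies.** Say that closed sets E and F are *free over* C if E ∪ F is closed and is their free amalgam over C = E ∩ F. Lemma 5.2 and (E′) give:

**(FC)** if C, E, F are closed and C ⊆ E ∩ F, then there is k ∈ G_(C) such that E and kF are free over C.

If E and F are free over C, then so are E′ and F for every closed E′ with C ⊆ E′ ⊆ E. This follows from the formula for δ in the proof of Lemma 5.2.

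**Closure.** Let A ⊆ M be finite and nonempty. By (4), the finite supersets of A that minimise δ have bounded size. A maximal one is closed. By minimality of δ, it has no proper closed subset containing A. So it is the least closed superset of A, which we denote by cl(A). Thus:

* cl(A) minimises δ among the finite supersets of A, and |cl(A)| ≤ 2^{3|A|−3}.
* Every component of cl(A) meets A, since deleting a component lowers δ.
* cl(A) is the set of points whose G_(A)-orbit is finite. Indeed, cl(A) is finite and G_(A)-invariant, while (FC) moves any other point out of any given finite set, fixing cl(A) pointwise.

**Lemma 5.3.** *Let x, y, z ∈ M be distinct. Then cl({x,z}) = {x,y,z} if and only if y is adjacent to both x and z. If x and z are at distance greater than 3, then {x,z} is closed.*

*Proof.* The set C = cl({x,z}) has δ(C) ≤ 6, so it has at most 8 vertices. If it contained a cycle, it would be an 8-cycle, which has δ = 8. So C is a forest. The formula δ = n + 2c shows that either C = {x,z}, or C is a tree with 3 or 4 vertices. This proves the last assertion.

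If C = {x,y,z}, then δ(C) ≤ δ({x,z}) forces y to be adjacent to both x and z. Conversely, a common neighbour y lies in C, because otherwise adding it would lower δ. Then δ(C) ≤ δ({x,y,z}) = 5, so |C| = 3. ∎

**Lemma 5.4.** *The group G has finitely many orbits on n-tuples from any finite union of fibres. Restriction to any one fibre M_v identifies G with an oligomorphic group.*

*Proof.* Consider n-tuples from a fixed finite union of fibres. Their closures have bounded size, and each component of a closure meets the tuple. Since Γ is locally finite, π maps all these closures into one finite subset of Γ. So there are finitely many isomorphism types of a closure together with its tuple, and hence finitely many orbits.

Let v and w be adjacent in Γ. Applying (E′) to stars shows that each y ∈ M_w has infinitely many neighbours in M_v. Any two of them determine y, since there are no 4-cycles. As Γ is connected, it follows that for any v, every point stabiliser contains the pointwise stabiliser of a finite subset of M_v. So G → Sym(M_v) is a topological embedding. Its image is Polish, and hence closed. ∎

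### 5.2. Reconstruction

Give M the discrete metric. Then G is flexible. Condition (F1) holds because singletons are closed.

For (F2), we may enlarge A so that it is closed. Choose k ∈ G_x such that cl(A ∪ gA) and kA are free over {x}. The map that equals g on A and the identity on kA is an isomorphism between closed sets. It extends to some g′ ∈ kG_(A)k⁻¹, and g ∈ g′G_(A).

The next lemma is a form of weak elimination of imaginaries, a familiar feature of free amalgamation constructions.

**Lemma 5.5.** *Every proper open subgroup L of G has a finite orbit on M.*

*Proof.* Choose a closed set A of least size with G_(A) ≤ L. It is nonempty, since L ≠ G. Choose g ∈ L maximising δ(E), where E = cl(A ∪ gA). This is possible because δ(E) ≤ 6|A|.

By (FC), choose k ∈ G_(gA) ≤ L such that E and kE are free over gA. Put

$$D=\mathrm{cl}(A\cup kA)\subseteq E\cup kE,\qquad D_1=D\cap E,\qquad D_2=D\cap kE,\qquad C=D\cap gA .$$

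By submodularity and the minimising property of E,

$$\delta(D_1)-\delta(C)\ \ge\ \delta(D_1\cup gA)-\delta(gA)\ \ge\ \delta(E)-\delta(A).$$

On the other hand, the choice of g gives

$$\delta(D_1)+\delta(D_2)-\delta(C)=\delta(D)\le\delta(E).$$

Hence δ(D₂) ≤ δ(A) = δ(kA). Since kA ⊆ D₂ is closed, D₂ = kA. Symmetrically, using kE = cl(kA ∪ gA), we get D₁ = A. So A and kA are free over the closed set C = A ∩ gA, which k fixes pointwise.

We claim that G_(C) ≤ L. First let v ∈ G_(C) be such that A and vA are free over C. The map that equals the identity on A and vk⁻¹ on kA is an isomorphism of closed sets, so it extends to some w ∈ G_(A). Then v⁻¹wk ∈ G_(A), and hence v ∈ L.

Now let u ∈ G_(C) be arbitrary. Choose v ∈ G_(C) such that cl(A ∪ uA) and vA are free over C. The previous paragraph applies to both v and u⁻¹v. So u ∈ L, which proves the claim.

By minimality of A we have C = A, so gA = A and E = A. By the choice of g, every g′ ∈ L satisfies δ(cl(A ∪ g′A)) ≤ δ(A). Since A is closed, this forces g′A = A. ∎

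*Proof of Theorem 5.1.* Let φ: G_Γ → G_Γ′ be an isomorphism. Point stabilisers are proper open subgroups. So by Lemmas 5.5 and 3.1, φ is conjugation by a bijection σ: M → M′.

This bijection maps fibres onto fibres, since fibres are orbits. It preserves closure, by the description of closure through finite orbits. By Lemma 5.3, and because every vertex has at least two neighbours, x and y are adjacent exactly when cl({x,z}) = {x,y,z} is a three-element set for some z. So σ is a graph isomorphism.

Two vertices of Γ are adjacent exactly when some edge joins their fibres. Hence σ induces an isomorphism Γ → Γ′. Conversely, Γ ≅ Γ′ implies G_Γ ≅ G_Γ′ by the uniqueness of M.

Now let N be the group of graph automorphisms of M that permute the fibres. It is a closed subgroup of Sym(M). The natural map N → Aut(Γ) is continuous and has kernel G. It is onto, because for h ∈ Aut(Γ) the Γ-graphs (M,π) and (M,hπ) are isomorphic by uniqueness.

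The group N acts continuously on G by conjugation. The resulting map N → Aut(G) is onto by the above, and it is injective by (F1). By uniqueness in Theorem A it is a topological isomorphism. Therefore Out(G) ≅ N/G ≅ Aut(Γ). ∎

### 5.3. Proof of Theorem D(a)

It remains to write a t.d.l.c. Polish group H as Aut(Γ) with Γ connected and locally finite. This is a Frucht-type construction, which we include for completeness.

By van Dantzig's theorem, H has a basis U₀ ≥ U₁ ≥ … of compact open subgroups. Let (s_n) list a countable dense subset S of H, with each element repeated infinitely often. On the disjoint union W = ⨆ H/U_n define the relations

$$P_n=\{(gU_{n+1},gU_n):g\in H\},\qquad Q_n=\{(gU_n,gs_nU_n):g\in H\}.$$

Since the U_n are compact and open, each point lies in only finitely many related pairs in total. The structure is connected: each point is linked to level 0, and U₀ is linked through level n to s_nU₀. The group H acts on W faithfully and continuously.

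Let α be an automorphism of W. It preserves the levels, and it maps decreasing sequences of cosets to decreasing sequences of cosets. Each such sequence intersects in exactly one point of H. After composing α with a translation, we may therefore assume that it fixes every U_n.

For s ∈ S there is t ∈ H with α(sU_n) = tU_n for all n. Whenever s_n = s, preservation of Q_n gives t ∈ U_n s U_n. Hence t = s. Every coset has the form sU_n with s ∈ S, so α is the identity. Thus Aut(W) = H.

To obtain a graph, enumerate the relations as R₁, R₂, …. For each (x,y) ∈ R_j, add new vertices a, b and edges xa, ab, by. Attach a pendant path of length 2j at a and one of length 2j + 1 at b.

The resulting graph Γ is connected and locally finite. The points of W have degree at least 2, so the leaves of Γ are exactly the ends of the pendant paths. Following each leaf to the first vertex of degree 3 identifies the added vertices, their roles and the indices j. Hence restriction to W is a bijection Aut(Γ) → Aut(W). The map H → Aut(Γ) is thus a continuous bijective homomorphism of Polish groups, and so an isomorphism. Now apply Theorem 5.1. ∎

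### 5.4. Proof of Theorem D(b)

Let Γ be the line ℤ, so that Aut(Γ) is infinite dihedral. Let P be the bipartite graph induced on M₀ ∪ M₁, with its parts named. We show that restriction G → Aut(P) is onto.

Let ε = ±1, and let x, y ∈ M_n be distinct. We claim that

> x and y have a common neighbour in M_{n−ε} if and only if their distance in the graph induced on M_n ∪ M_{n+ε} is greater than 4.

The forward implication holds because M has no cycles of length 4 or 6. Conversely, suppose that x and y have no common neighbour in M_{n−ε}. If they have one in M_{n+ε}, their distance in the induced graph is 2. Otherwise, by parity, their distance in M exceeds 3, so {x,y} is closed by Lemma 5.3. The two endpoints of a path of length 4 are closed in that path, since they have δ = 6 and every larger subset has δ ≥ 7. So (E′) joins x to y by a path of length 4 in M_n ∪ M_{n+ε}. This proves the claim.

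Consider the relation on M_n of having a common neighbour in M_{n−ε}. Since there are no 4-cycles or 6-cycles, its maximal cliques are exactly the neighbourhoods in M_n of the vertices of M_{n−ε}. Distinct vertices give distinct cliques.

By the claim, every automorphism of the bipartite graph M_n ∪ M_{n+ε} preserves this relation. It therefore induces an automorphism of the bipartite graph M_n ∪ M_{n−ε} that agrees with it on M_n. Iterating in both directions extends any automorphism of P to an element of G.

By Lemma 5.4, Aut(P) ≅ G, and this group has finitely many orbits on each Pⁿ. So P is ω-categorical by the Ryll-Nardzewski theorem. By Theorem 5.1, Out(Aut(P)) is infinite dihedral. ∎

### 5.5. Proof of Theorem D(c)

The closed subgroups of Sym(ℕ) carry the Effros Borel structure. It is generated by the conditions "the group contains an extension of τ", where τ ranges over the finite partial injections.

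Let Γ range over the connected locally finite graphs on ℕ. Build M on the set ℕ using a fixed enumeration of the amalgamation tasks. Each step consults only finitely many adjacencies of Γ, so the map Γ ↦ (M,π) is Borel. Identify the fibre M₀ with ℕ by its increasing enumeration.

A finite partial injection of M₀ extends to an element of G_Γ exactly when it extends to an isomorphism between finite closed subsets of M. This is a Borel condition on (M,π). Hence Γ ↦ G_Γ is Borel, and by Theorem 5.1 it reduces isomorphism of these graphs to isomorphism of oligomorphic groups.

The relation E_∞ is Borel reducible to isomorphism of connected locally finite graphs [JKL], and hence to isomorphism of oligomorphic groups. The reverse reduction is the theorem of [NST] quoted in the introduction. ∎
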